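# A sharp criterion for the contact process on random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komjáthy, Seiler and Valesin gave a necessary condition and a stronger sufficient condition for the contact process on a branching community tree to have a subcritical phase. We close the gap. With M the number of memberships and K the community size, a subcritical phase exists if and only if both M and K log K have an exponential moment. We also determine which moments of the extinction time are finite at small infection rates. On the finite random intersection graph we characterise the degree sequences that admit polynomial extinction, and we find the exact exponent for standard community laws. The main tool is an inequality, valid on every graph, that bounds the moments of the extinction time by the generating function of subtrees.

## 1. Introduction

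### 1.1 The models

The contact process with rate $\lambda$ on a locally finite multigraph $G$ is built from independent Poisson processes. There are recovery marks of rate 1 at each vertex, and arrows of rate $\lambda$ in each direction along each edge. Loops are ignored. An *infection path* moves forward in time, may follow arrows, and avoids recovery marks.

Let $T_v$ be the extinction time when only $v$ is initially infected. For finite $G$, let $T(G)=\max_vT_v$ be the extinction time from full occupancy. We write $\mathbf P,\mathbf E$ when the graph is fixed, and $\mathbb P,\mathbb E$ when we also average over the graph. "Whp" means with probability tending to 1.

Let $B$ be a bipartite multigraph whose vertices are *individuals* and *communities*. Its *projection* is a multigraph on the individuals. For each community $w$ and each pair of distinct edges of $B$ at $w$, the projection has one edge joining the individual ends of that pair.

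**The tree.** Let $X,Y$ be $\mathbb N_0$-valued, neither almost surely zero. Take the Galton–Watson tree rooted at an individual $o$ in which individuals have $X$ child communities and communities have $Y$ child individuals. Its projection is the *branching community tree* $\mathrm{CT}(X,Y)$. Let $\lambda_1\le\lambda_2$ be its critical rates for global and local survival.

**The finite graph.** Give $n$ individuals degrees $m_v$, and give the communities degrees $k_w$, with $\sum m_v=\sum k_w=\ell_n\geq1$. Match the half-edges of the two sides uniformly. The projection is the *random intersection graph* $G_n$. Let $M_n$ and $K_n$ be the degrees of a uniform individual and a uniform community. We always assume the following.

**(A)** $M_n\to M$ and $K_n\to K$ in distribution, and for some $\eta>1$ the $\eta$-th moments converge to those of $M$ and $K$, which are finite. Also $\mathbb P(M\ge2)>0$ and $\mathbb P(K\ge2)>0$.

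Apart from the last sentence, this is the assumption of [KSV]. It implies that $\ell_n/n$ and the number of communities divided by $n$ have finite positive limits.

Define $\tilde M$ by $\mathbb P(\tilde M=j-1)=j\,\mathbb P(M=j)/\mathbb EM$, and define $\tilde K,\tilde M_n,\tilde K_n$ likewise. Seen from a uniform individual, $G_n$ converges locally to $\mathrm{CT}(\tilde M,\tilde K)$, modified so that the root has $M$ communities [HKV].

**Moment conditions.** For a pair $(M,K)$ and $s>0$, consider

$$
(\mathrm H_s)\qquad \mathbb E e^{cM}<\infty\quad\text{and}\quad \mathbb E\big[c^K(K!)^s\big]<\infty\quad\text{for some }c>0,
$$

$$
(\mathrm H)\qquad \mathbb E e^{cM}<\infty\quad\text{and}\quad \mathbb E e^{cK\log K}<\infty\quad\text{for some }c>0.
$$

Since $(k/e)^k\le k!\le k^k$, condition (H) holds exactly when $(\mathrm H_s)$ holds for some $s>0$. A condition holds *uniformly* if, for a single $c$, the two expectations for $(M_n,K_n)$ are bounded in $n$. Polynomial factors can be absorbed by decreasing $c$, so none of these conditions changes on passing to the variables with tildes.

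### 1.2 Previous results

The best previous results that I know of are due to Komjáthy, Seiler and Valesin [KSV, Meta-theorem 1.1 and Section 3].

* **(K1)** If $\mathbb EX\,\mathbb EY>1$ and $(X,Y)$ fails (H), then $\lambda_1=\lambda_2=0$.
* **(K2)** If $(X,Y)$ satisfies $(\mathrm H_1)$, then $\lambda_1>0$.
* **(K3)** If $\mathbb E\tilde M\,\mathbb E\tilde K>1$ and $(M,K)$ fails (H), then $T(G_n)=e^{\Theta(n)}$ whp for every $\lambda>0$.

They leave open the range between (H) and $(\mathrm H_1)$, for example $\mathbb P(K=k)\propto k^{-\alpha k}$ with $0<\alpha<1$. They observe that the non-rigorous threshold formula of St-Onge et al. [S] leads to the condition on $K$ in $(\mathrm H_1)$. Their only upper bound for $T(G_n)$ is $e^{O(n)}$.

Without communities, a supercritical Galton–Watson tree has $\lambda_1>0$ exactly when its offspring law has an exponential moment [HD, BNNS]. In that case the configuration model has extinction time at most $n^{1+o(1)}$ for small $\lambda$ [BNNS]. On sparse supercritical Erdős–Rényi graphs the exponent is $\lambda^{2+o(1)}$ as $\lambda\to0$ [NS].

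### 1.3 New results

**Theorem 1 (the tree).** On $\mathrm{CT}(X,Y)$:

(a) For each $s>0$, there is a $\lambda>0$ with $\mathbb ET_o^s<\infty$ if and only if $(X,Y)$ satisfies $(\mathrm H_s)$.

(b) If $\mathbb EX\,\mathbb EY>1$, then $\lambda_1>0\iff\lambda_2>0\iff(X,Y)$ satisfies (H).

So every law in the gap has a subcritical phase. The condition $(\mathrm H_1)$ turns out to characterise a different property, namely a finite *mean* extinction time at small rates.

**Theorem 2 (the extinction exponent).** Let $s>0$.

(a) If $(\mathrm H_s)$ holds uniformly, there are $\lambda_0>0$ and $C<\infty$ such that $\mathbb E[T(G_n)^s]\le Cn$ for all $\lambda\le\lambda_0$ and all $n$.

(b) If $(M,K)$ fails $(\mathrm H_s)$, then for every $\lambda>0$ there is an $\varepsilon>0$ such that $T(G_n)\ge n^{1/s+\varepsilon}$ whp.

**Theorem 3 (classification of degree sequences).**

(a) There exist $\lambda>0$ and $a<\infty$ with $T(G_n)\le n^a$ whp if and only if (H) holds uniformly.

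(b) Suppose $\mathbb E\tilde M\,\mathbb E\tilde K>1$. There exists $\lambda>0$ with $n^{-1}\log(1+T(G_n))\to0$ in probability if and only if $(M,K)$ satisfies (H).

The necessity of (H) in Theorems 1(b) and 3(b) is (K1) and (K3). All other implications are proved here.

**Example.** Draw the memberships i.i.d. from a law with an exponential moment and $\mathbb P(M\ge 2)>0$. Draw i.i.d. community sizes until their sum reaches $\ell_n$, and truncate the last one. By the strong law of large numbers, $(\mathrm H_s)$ for $(M,K)$ implies its uniform version almost surely.

If $\mathbb P(K=k)\propto k^{-\alpha k}$ with $\alpha>0$, then $(\mathrm H_s)$ holds exactly for $s\le\alpha$. Theorem 2 gives, for every sufficiently small fixed $\lambda>0$,

$$
\frac{\log T(G_n)}{\log n}\longrightarrow\frac1\alpha\quad\text{in probability.}
$$

For Poisson community sizes the limit is 1. In contrast with [NS], the exponent does not depend on $\lambda$.

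The upper bounds rest on the next theorem. A *subtree* is a finite subgraph that is a tree; it need not be induced. Write $|\tau|$ for its number of edges, and put

$$
Z_v(x)=\sum_{\text{subtrees }\tau\ni v}x^{|\tau|}.
$$

**Theorem 4 (subtree inequality).** On every locally finite multigraph, $\mathbf ET_v\le Z_v(\lambda)$. If $\lambda\le1/2$, then for every integer $p\ge1$,

$$
\mathbf ET_v^p\le p!\,2^p\,Z_v(\lambda^{1/p})^p .
$$

Dominating the contact process on a tree by delaying recoveries is the idea of [BNNS], also used in [KSV]. Reversible growth on a tree in which only leaves die is the uniform model studied by Puha [P]. Here we let the dominating process record its own infection tree, which makes it reversible on any graph, including graphs with cycles. Fractional moments of $Z_v$ then take us beyond $(\mathrm H_1)$.

## 2. The subtree inequality

**Proof of Theorem 4.** Each infection path uses finitely many edges. By monotone convergence we may therefore assume that $G$ is finite.

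Using the same marks and arrows, define a process $\tau_t$ whose states are the subtrees containing $v$ and an absorbing state $\partial$. It starts at $\{v\}$ and moves as follows.

* At an arrow along an edge $e$ from a vertex of $\tau_t$ to a vertex $y\notin\tau_t$, add $y$ and $e$.
* At a recovery mark at a leaf $y\ne v$, delete $y$ and its edge.
* At a recovery mark at $v$ when $\tau_t=\{v\}$, jump to $\partial$.

All other marks and arrows are ignored. By induction over the jumps, every infected vertex belongs to $\tau_t$. Hence $T_v\le S$, where $S$ is the hitting time of $\partial$.

Put $\pi(\tau)=\lambda^{|\tau|}$. Join $\tau$ by a conductance $\lambda^{|\tau|}$ to each tree obtained from it by deleting a leaf other than $v$. Join $\{v\}$ to $\partial$ by a conductance 1. Each jump rate out of $\tau$ is then the corresponding conductance divided by $\pi(\tau)$.

The expected time spent at $\tau'$, starting from $\tau$, is therefore $g(\tau,\tau')\pi(\tau')$, where $g$ is the inverse of the network Laplacian grounded at $\partial$. The matrix $g$ is symmetric. By the maximum principle, $g(\tau,\tau')\le g(\tau,\tau)$, which is the effective resistance between $\tau$ and $\partial$. Deleting leaves one at a time gives a path from $\tau$ to $\partial$ of resistance $\sum_{j=0}^{|\tau|}\lambda^{-j}$. Thus

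$$
g(\tau,\tau')\le\sum_{j=0}^{\min(|\tau|,|\tau'|)}\lambda^{-j}. \tag{1}
$$

In particular $g(\{v\},\tau')\le1$, so $\mathbf ES\le Z_v(\lambda)$.

For higher moments, write $S^p=p!\int_{0<t_1<\dots<t_p}\mathbf 1\{t_p<S\}\,dt$. The Markov property gives

$$
\mathbf ES^p=p!\sum_{\sigma_1,\dots,\sigma_p}\ \prod_{i=1}^pg(\sigma_{i-1},\sigma_i)\pi(\sigma_i),\qquad\sigma_0=\{v\},
$$

where the $\sigma_i$ range over subtrees containing $v$. If $\lambda\le1/2$, then by (1) the $i$-th factor is at most $2\lambda^{(|\sigma_i|-|\sigma_{i-1}|)^+}$. These exponents sum to at least $\max_i|\sigma_i|$, which is at least $\frac1p\sum_i|\sigma_i|$. The bound follows. ∎

The following application is not needed later.

**Corollary 5.** On a countable vertex set, include each edge $xy$ independently with probability $p_{xy}$. Suppose $\sup_x\sum_yp_{xy}\le D<\infty$. Then $\mathbb ET_v\le e$ whenever $\lambda\le1/(eD)$.

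**Proof.** There are $(j+1)^{j-1}$ trees on $\{0,\dots,j\}$. Each has, in expectation, at most $D^j$ injective embeddings that send $0$ to $v$. Each subtree with $j$ edges containing $v$ arises in $j!$ ways. Hence

$$
\mathbb EZ_v(\lambda)\le\sum_{j\ge0}\frac{(j+1)^{j-1}}{j!}e^{-j}=e.\qquad∎
$$

So the contact process has a subcritical phase on long-range percolation on $\mathbb Z^d$, for every $d$ and every summable kernel. For the kernel $|x-y|^{-a}$, the earlier results that I know of cover $d=1$ and $a>2$ [GHLM, JLM1].

## 3. Upper bounds

Fix $s>0$ and let $p=\lceil s\rceil$. Let $v$ be an individual in a locally finite bipartite multigraph $B$. Below, $F$ ranges over the finite connected subgraphs of $B$ containing $v$. Write $|F|$ for the number of edges and $d_F(w)$ for degrees in $F$. Define

$$
\omega(F)=\prod_{\text{communities }w\in F}d_F(w)^{d_F(w)},\qquad
W_v(\theta)=\sum_F\theta^{|F|}\omega(F)^s .
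$$

**Lemma 6.** On the projection of $B$, for $\lambda\le1/2$,

$$
\mathbf ET_v^s\le p!\,2^p\,W_v(\theta_\lambda),\qquad\text{where }\theta_\lambda=2^p\lambda^{s/(2p^2)}.
$$

**Proof.** Each edge of the projection comes from two edges of $B$. For a subtree $\tau\ni v$, let $F(\tau)$ consist of $v$ and the edges of $B$ underlying the edges of $\tau$. It is connected, and $|F(\tau)|\le2|\tau|$.

Suppose $F(\tau)=F$. The edges of $\tau$ that come from a community $w$ define a graph on the $d_F(w)$ edges of $F$ at $w$. This graph is a forest, because a cycle in it would give a closed trail in $\tau$. These forests determine $\tau$.

There are at most $d^d$ forests on $d$ labelled points: root each component, send each root to itself, and send each other point to its parent. So at most $\omega(F)$ subtrees have $F(\tau)=F$. With $y=\lambda^{1/(2p)}$ we get

$$
Z_v(\lambda^{1/p})\le\sum_Fy^{|F|}\omega(F).
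$$

Since $s/p\le1$, the map $x\mapsto x^{s/p}$ is subadditive. Hence

$$
Z_v(\lambda^{1/p})^s\le\Big(\sum_F\big(y^{|F|}\omega(F)\big)^{s/p}\Big)^p
=\sum_{F_1,\dots,F_p}\prod_{i=1}^p\big(y^{|F_i|}\omega(F_i)\big)^{s/p}.
$$

Group the terms by $F=\bigcup_iF_i$, which is connected. There are at most $2^{p|F|}$ tuples with union $F$. Each satisfies $\sum_i|F_i|\ge|F|$ and $\omega(F_i)\le\omega(F)$. So the last sum is at most $W_v(2^py^{s/p})=W_v(\theta_\lambda)$.

Finally, $\mathbf ET_v^s\le(\mathbf ET_v^p)^{s/p}$ by Jensen's inequality, and Theorem 4 applies. ∎

**Lemma 7.** Suppose $\mathbb Ee^{cX}\le A$ and $\mathbb E[c^Y(Y!)^s]\le A$. There is $\theta=\theta(s,c,A)>0$ with the following property. In the bipartite tree underlying $\mathrm{CT}(X,Y)$, modified so that the root has exactly $m$ children,

$$
\mathbb EW_o(\theta)\le e^{cm}.
$$

**Proof.** Put $b=A+A\sup_{y\ge0}(2/c)^y(y!)^{-s}$, which is finite. Choose $\theta>0$ so that

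$$
4\theta(4e)^s\le c,\qquad \theta b\le c,\qquad A^{\theta b/c}\le2.
$$

In the unmodified tree, let $a_r$ be the expected contribution to $W_o(\theta)$ of subgraphs of depth at most $2r$. Then $a_0=1$, and independence gives

$$
a_{r+1}=\mathbb E(1+\theta b_r)^X,\qquad
b_r=\mathbb E\sum_{j=0}^Y\binom Yj(\theta a_r)^j(j+1)^{s(j+1)} .
$$

Suppose $a_r\le2$. For $1\le j\le Y$ we have $(j+1)^{j+1}\le2^j(2j)^j\le(4Y)^j$. Using also $(1+u)^Y\le2^Y+(2u)^Y$ and $Y^Y\le e^YY!$, we obtain

$$
b_r\le\mathbb E\big(1+2\theta(4Y)^s\big)^Y
\le\mathbb E2^Y+\mathbb E\big[(4\theta(4e)^s)^Y(Y!)^s\big]\le b.
$$

By Jensen's inequality, $a_{r+1}\le\mathbb Ee^{\theta bX}\le A^{\theta b/c}\le2$. By induction, $b_r\le b$ for all $r$. For a root with $m$ children, monotone convergence now gives $\mathbb EW_o(\theta)\le(1+\theta b)^m\le e^{cm}$. ∎

Since $\theta_\lambda\to0$ as $\lambda\to0$, Lemmas 6 and 7 show that $(\mathrm H_s)$ implies $\mathbb ET_o^s<\infty$ for small $\lambda$. This proves **sufficiency in Theorem 1(a)**. Together with (K1), it proves **Theorem 1(b)**.

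**Proof of Theorem 2(a).** Choose $c,A$ so that, for every $n$, Lemma 7 applies to $(\tilde M_n,\tilde K_n)$ and $\mathbb Ee^{cM_n}\le A$. Let $\theta$ be given by that lemma. Fix an individual $v$.

A *pattern* is a partial matching $F$ of the half-edges whose graph is connected and contains $v$. The empty pattern corresponds to $\{v\}$. A pattern with $j$ edges occurs in the uniform matching with probability

$$
\frac1{\ell_n(\ell_n-1)\cdots(\ell_n-j+1)}\le(\ell_n!)^{-j/\ell_n}\le\Big(\frac e{\ell_n}\Big)^j .
$$

Therefore

$$
\mathbb EW_v(\theta/e)\le\sum_{\text{patterns }F}(\theta/\ell_n)^{|F|}\omega(F)^s. \tag{2}
$$

We compare this sum with a random tree $\hat B$ whose nodes are labelled by vertices. The root has label $v$. Each node has one child for every half-edge of its label, except the half-edge through which the node was entered. Each child is entered through an independent uniform half-edge of the opposite side, and is labelled by the owner of that half-edge. Without its labels, $\hat B$ is the tree of Lemma 7 for $(\tilde M_n,\tilde K_n)$ with $m=m_v$.

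Unfold each pattern $F$ into a labelled tree $\hat F$ as follows. Choose a spanning tree of $F$. Keep each remaining edge attached to its community, and replace its individual end by a new leaf with the same label. Every edge retains its pair of half-edges.

Unfolding preserves the number of edges and all community degrees. It is injective, because $F$ is the set of pairs on the edges of $\hat F$. The edges at any node of $\hat F$ use distinct half-edges, so $\hat F$ occurs at the root of $\hat B$ with probability exactly $\ell_n^{-|F|}$.

The right side of (2) is thus at most the expectation of $W_o(\theta)$ in $\hat B$, which is at most $e^{cm_v}$. If $\lambda\le1/2$ and $\theta_\lambda\le\theta/e$, Lemma 6 gives

$$
\mathbb E[T(G_n)^s]\le\sum_v\mathbb ET_v^s\le p!\,2^p\sum_ve^{cm_v}\le p!\,2^pAn.\qquad∎
$$

## 4. Cliques and stars

Fix any $\lambda>0$ throughout Sections 4–6. A *hub* is a finite simple graph $Q$ with a distinguished vertex, its *centre*, adjacent to all other vertices. We say that $Q$ has *strength $h$* if the contact process on $Q$ with rate $\lambda/4$ satisfies

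$$
\mathbf P(T(Q)\le t)\le(t+1)e^{-h}\qquad\text{for all }t\ge0.
$$

A hub of strength $h$ also has every smaller strength. The next estimates are of a standard kind; for stars they go back to [BBCS].

**Lemma 8.** There are $C_\lambda,c_\lambda>0$ such that, for large $k$ and $m$, a $k$-clique has strength $\log k!-C_\lambda k$, and a star with $m$ leaves has strength $c_\lambda m$.

**Proof.** Put $\nu=\lambda/4$. On the clique, the number $j$ of infected vertices increases at rate $\nu j(k-j)$ and decreases at rate $j$. By the gambler's ruin formula, the probability of hitting $0$ before $k$, starting from $k-1$, is at most $1/(\nu^{k-1}(k-1)!)$. The expected number of jumps from $k$ to $k-1$ by time $t$ is at most $kt$. So

$$
\mathbf P(T(Q)\le t)\le \frac{kt}{\nu^{k-1}(k-1)!}.
$$

On the star, let $j$ be the number of infected leaves and put $z=(1+\nu/2)^{-1}$. Set $f=z^j$ if the centre is infected, and $f=2z^j$ otherwise. Let $\mathcal L$ be the generator. When the centre is healthy, $\mathcal Lf/f=\nu j/2-\nu j/2=0$. When it is infected,

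$$
\mathcal Lf/f=\nu j/2-\nu(1-z)(m-j)+1 .
$$

Put $a=(1-z)/2$. For large $m$, the last expression is negative whenever $j\le am$. Hence $\mathcal Lf\le(\nu m/2+1)z^{am}$ in every state. Since $f=2$ at extinction, Dynkin's formula gives

$$
2\,\mathbf P(T(Q)\le t)\le z^m+t(\nu m/2+1)z^{am}.\qquad∎
$$

**Proof of necessity in Theorem 1(a).** Let $Q$ have centre $x$ and strength $h\ge\log4$, and put $t=e^h/4$. By monotonicity, at rate $\lambda$ we have

$$
\tfrac12\le\mathbf P(T(Q)>t)\le\sum_{u\in Q}\mathbf P(T_u>t).
$$

The centre sends an arrow to a given vertex before recovering with probability $\lambda/(1+\lambda)$. Therefore

$$
\mathbf ET_x^s\ge\frac{\lambda}{2(1+\lambda)|V(Q)|}\Big(\frac{e^h}4\Big)^s. \tag{3}
$$

Suppose $\mathbb ET_o^s<\infty$. With probability $\mathbb P(X\ge1)\mathbb P(Y=y)$, the first community of $o$ is a $(y+1)$-clique. By (3) and Lemma 8, $\mathbb E[c^Y(Y!)^s]<\infty$ for some $c>0$.

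Next, condition on $o$ having $m$ communities, with $m$ large. With probability at least $1/2$, the root is the centre of a star with $\lceil m\,\mathbb P(Y\ge1)/2\rceil$ leaves. By (3) and Lemma 8, $\mathbb Ee^{cX}<\infty$ for some $c>0$. ∎

## 5. Chains of hubs

A *chain of length $L$* consists of vertex-disjoint hubs $Q_1,\dots,Q_L$ with centres $x_1,\dots,x_L$, together with the edges $x_ix_{i+1}$. Nguyen and Sly [NS] used chains of stars to obtain polynomial survival times. For exact exponents we need the strengths to add along a chain, with only a lower-order loss per hub.

**Lemma 9.** There is $h_0=h_0(\lambda)$ such that, at rate $\lambda$, every chain $G$ of $L\ge1$ hubs of strength $h\ge h_0$ satisfies

$$
\mathbf P(T(G)\le t)\le(t+2)\,(h^3e^{-h})^L\qquad\text{for all }t\ge0.
$$

**Proof.** We compare with oriented percolation and use a Peierls contour argument. Colour the arrows independently and uniformly with four colours $*,0,1,2$. Let $\mathcal A$ be the $\sigma$-field generated by the recovery marks and the $*$-arrows. Put $\Delta=\lceil h^2\rceil$.

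*Step 1: good sites.* For $1\le i\le L$ and $j\ge0$, call the site $(i,j)$ *alive* if both of the following hold during $[j\Delta,(j+2)\Delta]$:

* some infection path inside $Q_i$, using only $*$-arrows, crosses the whole interval;
* the centre $x_i$ has at most $4\Delta$ recovery marks.

For each alive site choose such a path $\gamma_{i,j}$ in an $\mathcal A$-measurable way. By the definition of strength and a Poisson tail bound, a site fails to be alive with probability at most $(2\Delta+1)e^{-h}+(e/4)^{2\Delta}$.

Suppose $(i,j)$ and $(i',j+1)$ are alive, with $|i-i'|\le1$. Call them *linked* if, during $I_j=[(j+1)\Delta,(j+2)\Delta]$, some infection path leads from a point of $\gamma_{i,j}$ to a point of $\gamma_{i',j+1}$. This path must stay in $Q_i\cup Q_{i'}$ and use only arrows of colour $i\bmod3$.

Divide $I_j$ into $16\Delta$ slots of length $1/16$. At least $8\Delta$ slots contain no recovery mark at $x_i$ or $x_{i'}$. In such a slot, the following three events together create a link.

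1. In the first third, $\gamma_{i,j}$ visits $x_i$ or sends it an arrow of the required colour.
2. In the second third, there is such an arrow from $x_i$ to $x_{i'}$. This is not needed if $i=i'$.
3. In the last third, $\gamma_{i',j+1}$ visits $x_{i'}$ or receives such an arrow from it.

Given $\mathcal A$, this has probability at least $\beta=(1-e^{-\lambda/192})^3$, independently for different slots.

Call $(i,j)$ *good* if it is alive and linked to every alive $(i',j+1)$ with $|i-i'|\le1$. Otherwise call it *bad*. Given $\mathcal A$, an alive site is bad with probability at most $3(1-\beta)^{8\Delta}$. These events are conditionally independent, because different sites use disjoint sets of arrows.

If no two sites of a set $S$ are vertically adjacent, then their aliveness events are independent. For such $S$ and large $h$, it follows that

$$
\mathbf P(\text{all sites of }S\text{ are bad})\le\epsilon^{|S|},\qquad\epsilon=3h^2e^{-h}. \tag{4}
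$$

A *good path* is a sequence of good sites $(i_0,0),\dots,(i_j,j)$ in which consecutive first coordinates differ by at most 1. A link enters each chosen path $\gamma$ in the first half of its time interval, and the next link leaves it in the second half. So a good path reaching row $N=\lceil t\rceil$ implies $T(G)>t$.

*Step 2: contours.* Give $\Lambda=\{1,\dots,L\}\times\{-1,\dots,N\}$ its nearest-neighbour edges. Let $R$ consist of row $-1$ and all endpoints of good paths in $\Lambda$. Then:

$$
\text{if }(i,j)\in R,\ |i-i'|\le1\text{ and }(i',j+1)\in\Lambda\setminus R,\text{ then }(i',j+1)\text{ is bad.} \tag{5}
$$

Suppose $R$ misses row $N$. Let $R_0$ be the component of $R$ containing row $-1$. Let $U$ be the component of $\Lambda\setminus R_0$ containing row $N$. Both $U$ and $\Lambda\setminus U$ are connected. By planar duality, the edges between them are crossed by a self-avoiding dual path $\Gamma$ from the left side of $\Lambda$ to the right side. Each step of $\Gamma$ has a site of $R$ on its right and a site outside $R$ on its left.

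Call a step *forcing* if it goes east, or if it is vertical and is not the lowest step in its maximal vertical run. By (5), the site to the left of a forcing step is bad. Let $S(\Gamma)$ be the set of these sites; it depends only on $\Gamma$. We apply (4) to two of its subsets.

First, $\Gamma$ crosses every column eastwards. So $S(\Gamma)$ contains $L$ sites in distinct columns.

Second, suppose $\Gamma$ has $E$ east steps. Then it has at most $E$ west steps and at most $2E$ vertical runs. So at most $3E$ steps are not forcing, and at least $|\Gamma|/4$ steps are forcing. A site borders at most four steps, so $|S(\Gamma)|\ge|\Gamma|/16$. At least $|\Gamma|/32$ of these sites lie in rows of the same parity.

Thus all of $S(\Gamma)$ is bad with probability at most $\epsilon^{\max(L,|\Gamma|/32)}$. There are at most $(N+1)3^r$ possible paths of length $r$. Take $h$ so large that $6^{32}\epsilon\le h^3e^{-h}\le1$. Then

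$$
\mathbf P(T(G)\le t)\le(N+1)\sum_{r\ge1}3^r\epsilon^{\max(L,r/32)}
\le(N+1)(6^{32}\epsilon)^L\sum_{r\ge1}2^{-r}.
$$

This gives the stated bound. ∎

## 6. Lower bounds on the finite graph

**Lemma 10.** There are $q\in(0,1/2]$ and $d_0\ge6$, depending only on $(M,K)$, with the following properties. Fix $\delta\in(0,1)$. Along any subsequence of $n$, let the integers $d\in[d_0,\log^2n]$ and $L\ge1$, and the number $\rho\in(0,1]$, depend on $n$.

(i) Suppose at least $\rho n$ communities have degree at least $d$, and $(q^d\rho)^L\ge n^{\delta-1}$. Then whp $G_n$ contains a chain of $L$ cliques of size $d-1$.

(ii) Suppose at least $\rho n$ individuals have degree at least $d$, and $(q^3\rho)^L\ge n^{\delta-1}$. Then whp $G_n$ contains a chain of $L$ stars, each with at least $q^2d/4$ leaves.

(iii) Suppose $d\to\infty$. If some community has degree at least $d$, then whp $G_n$ contains a clique of size at least $qd/2$. If some individual has degree at least $d$, then whp $G_n$ contains a star with at least $q^2d/4$ leaves.

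All degrees here refer to the bipartite graph.

**Proof.** Reveal the matching one pair at a time. Call a vertex *fresh* if it has not yet been selected or reached.

By (A), the degrees are uniformly integrable, so any $o(n)$ vertices carry $o(n)$ half-edges. On each side, vertices of degree at least 2 carry a positive limiting fraction of the half-edges. Also $\ell_n\sim n\,\mathbb EM$. We can therefore choose $q$ so that the following hold for large $n$, conditionally on the past, while at most $3n/\log n$ vertices are not fresh.

* A given unpaired half-edge is matched to a fresh vertex of degree at least 2 with probability at least $q$.
* Given at least $\rho n/2$ fresh vertices of positive degree on the opposite side, it is matched to one of them with probability at least $q\rho$.

In (i) and (ii), call the vertices in the hypothesis *large*. The hypotheses imply $\rho n\ge n^\delta$ and $L\le\log n$. We make $\lfloor\rho n/\log^4n\rfloor$ attempts. Each starts at a fresh large vertex $u_1$ and is abandoned as soon as a requirement fails.

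Each attempt will use at most $3dL\le3\log^3n$ vertices, so at most $3\rho n/\log n$ vertices are ever used. Both estimates above therefore remain available throughout.

*An attempt for (i).* At the community $u_i$, pair $d-1$ unpaired half-edges. Require each to reach a fresh individual of degree at least 2. These individuals form $Q_i$, and the last one is its centre $x_i$. If $i<L$, pair another half-edge of $x_i$, and require it to reach a fresh large community $u_{i+1}$.

The centres $x_i$ and $x_{i+1}$ are adjacent because both belong to $u_{i+1}$. The attempt succeeds with conditional probability at least

$$
q^{(d-1)L}(q\rho)^{L-1}\ge(q^d\rho)^L/\rho.
$$

*An attempt for (ii).* A *probe* from the individual $u_i$ pairs one of its half-edges. If this reaches a fresh community of degree at least 2, the probe also pairs a second half-edge of that community. A probe finds a fresh neighbour of $u_i$ with probability at least $q^2$, and it uses at most two half-edges of $u_i$.

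Make $\lfloor d/3\rfloor$ probes, and require at least $q^2d/4$ fresh neighbours. These are the leaves of the star centred at $u_i$. For $d_0$ large, this requirement holds with probability at least $1/2$. At least one half-edge of $u_i$ remains unpaired. If $i<L$, make one more probe, and require it to find a fresh large individual $u_{i+1}$. The attempt succeeds with conditional probability at least

$$
2^{-L}(q^2\rho)^{L-1}\ge(q^3\rho)^L/\rho.
$$

In both cases, the probability that every attempt fails is at most

$$
\exp\big(-\lfloor\rho n/\log^4n\rfloor\, n^{\delta-1}/\rho\big)\longrightarrow0.
$$

For (iii), pair $d$ half-edges of the community, or make $\lfloor d/3\rfloor$ probes from the individual. The number of fresh individuals found dominates $\mathrm{Bin}(d,q)$ or $\mathrm{Bin}(\lfloor d/3\rfloor,q^2)$, respectively. The claim follows from the law of large numbers. ∎

We now combine this with Lemmas 8 and 9. Define $\kappa$ and $u$ by

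$$
\begin{aligned}
\text{for communities:}&\quad \kappa=-\log(q^d\rho), &u&=\log d!-C'd;\\
\text{for individuals:}&\quad \kappa=-\log(q^3\rho), &u&=c'd.
\end{aligned}
$$

By Lemma 8, we can choose $C',c'>0$, depending only on $\lambda$ and $q$, so that for large $d$ the hubs in Lemma 10(i) and (ii) have a strength $h\ge h_0$ with $h-3\log h\ge u$.

Suppose that $d\le\log^2n$ is large, and that at least $\rho n$ vertices on the chosen side have degree at least $d$. If $L=\lfloor(1-\delta)\kappa^{-1}\log n\rfloor\ge1$, then for every fixed $a$,

$$
\mathbb P(T(G_n)\le n^a)\le o(1)+(n^a+2)e^{-uL}. \tag{6}
$$

**Proof of Theorem 2(b).** It suffices to find fixed $d$ and $\rho$ for which (6) applies for all large $n$ and $u/\kappa>1/s$. We then take $\delta$ small and $a$ slightly larger than $1/s$.

Suppose first that $\mathbb E[c^K(K!)^s]=\infty$ for all $c>0$. Put $D=q^{-1}e^{s(C'+1)}$. There are arbitrarily large $d$ with

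$$
\mathbb P(K=d)\ge(2D)^d(d!)^{-s},
$$

since otherwise the expectation would be finite for $c=1/(4D)$. Fix a sufficiently large such $d$ and put $\rho=D^d(d!)^{-s}\le1$. For large $n$, at least $\rho n$ communities have degree $d$. Moreover $\kappa=s(u-d)>0$, so $u/\kappa>1/s$.

Otherwise $\mathbb Ee^{cM}=\infty$ for all $c>0$. Put $b=sc'/2$. There are arbitrarily large $d$ with $\mathbb P(M=d)\ge2e^{-bd}$. Take $\rho=e^{-bd}$. For large such $d$, we have $\kappa=bd+3\log(1/q)<su$. ∎

**Proof of Theorem 3(a).** Sufficiency follows from Theorem 2(a) and Markov's inequality.

For necessity, suppose (H) does not hold uniformly. Put $\phi(d)=d$ for individuals and $\phi(d)=d\log d$ for communities. On one of the two sides, the degree $D_n$ of a uniform vertex satisfies $\sup_n\mathbb Ee^{c\phi(D_n)}=\infty$ for every $c>0$.

There are then $n_1<n_2<\cdots$ and $d_j\ge j$ such that, for $n=n_j$, at least $ne^{-\phi(d_j)/j}$ vertices on that side have degree at least $d_j$. Indeed, if this choice were impossible at some step $j$, summing the resulting tail bound would give $\sup_n\mathbb Ee^{\phi(D_n)/(2j)}<\infty$.

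Pass to a further subsequence along which $\phi(d_j)/\log n_j$ either tends to infinity or is bounded. In each case we show that $T(G_n)>n^a$ whp along this subsequence, for every $\lambda>0$ and every $a$.

In the first case, put $d=\min(d_j,\lfloor\log^2n\rfloor)$. Then still $\phi(d)/\log n\to\infty$. By Lemmas 10(iii) and 8, whp $G_n$ contains a hub whose strength is a fixed positive multiple of $\phi(d)$. This hub alone gives the claim.

In the second case, put $d=d_j$ and $\rho=e^{-\phi(d)/j}$. Then $d=O(\log n)$ and $\kappa=o(\phi(d))=o(\log n)$. Apply (6) with $\delta=1/2$. We have $L\sim\log n/(2\kappa)$, and $u$ is at least a fixed positive multiple of $\phi(d)$. So $uL/\log n\to\infty$, which gives the claim. ∎

## 7. Proof of Theorem 3(b)

Necessity is (K3). For sufficiency we adapt an idea of Jahnel, Lüchtrath and Mönch [JLM2]: extinction on the local limit gives a low infection density, and a low density can be removed at small exponential cost. Their theorem assumes uniformly integrable degrees in $G_n$, which (A) does not provide, so we give a proof.

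Suppose $(M,K)$ satisfies (H). By Lemmas 6 and 7, we can fix $\lambda>0$ such that $T_o<\infty$ almost surely on the local limit. Let $V$ be a uniform individual of $G_n$.

Let $T_V^{(r)}$ be the extinction time of the process restricted to the ball of radius $r$ around $V$. If $T_V>t\ge T_V^{(r)}$, then the restricted process reaches distance $r$. It therefore has at least $r$ infectious periods, all of length at most $t$. The successive infectious periods can be taken from an i.i.d. sequence of rate-one exponential variables. Hence

$$
\mathbb P(T_V>t)\le\mathbb P(T_V^{(r)}>t)+(1-e^{-t})^r.
$$

Use local convergence and then let $r\to\infty$. This gives

$$
\limsup_n\mathbb P(T_V>t)\le\mathbb P(T_o>t). \tag{7}
$$

Put $\psi_v=\log(2+2\lambda\deg v)$, where $\deg v$ counts the non-loop edges of $G_n$ at $v$. With $\zeta=\min(1,\eta-1)$, subadditivity and (A) give

$$
\mathbb E(\deg V)^\zeta\le\mathbb EM_n\,\mathbb E\tilde K_n^\zeta=O(1).
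$$

So $\mathbb E\psi_V^2\le C$ for a constant $C$.

Fix $G_n$, and let $\xi_t$ be the infected set started from full occupancy. The process is extinct by time $t+1$ if every $v\in\xi_t$ recovers during $(t,t+1]$ before sending an arrow. Given $\xi_t$, this has probability

$$
\prod_{v\in\xi_t}\frac{1-e^{-(1+\lambda\deg v)}}{1+\lambda\deg v}\ge\exp\Big(-\sum_{v\in\xi_t}\psi_v\Big).
$$

By self-duality, $\mathbf P(v\in\xi_t)=\mathbf P(T_v>t)$. Jensen's inequality then gives

$$
\mathbf P(T(G_n)\le t+1)\ge e^{-\Psi},\qquad\Psi=\sum_v\psi_v\mathbf P(T_v>t).
$$

Restarting from full occupancy every $t+1$ time units shows that $\mathbf ET(G_n)\le(t+1)e^\Psi$. By Jensen's inequality and Cauchy–Schwarz,

$$
\frac1n\mathbb E\log(1+T(G_n))\le\frac{\log(t+2)+\mathbb E\Psi}n\le\frac{\log(t+2)}n+\sqrt{C\,\mathbb P(T_V>t)}.
$$

Let $n\to\infty$ and then $t\to\infty$. By (7), the left side tends to zero. ∎

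## References

[BBCS] N. Berger, C. Borgs, J. Chayes, A. Saberi. *On the spread of viruses on the internet.* Proc. SODA, 2005.

[BNNS] S. Bhamidi, D. Nam, O. Nguyen, A. Sly. *Survival and extinction of epidemics on random graphs with general degree.* Ann. Probab. 49 (2021).

[GHLM] P. Gomes, M. Hilário, B. de Lima, T. Mountford. *The extinction of the contact process in a one-dimensional random environment with long-range interactions.* arXiv:2506.17444.

[HD] X. Huang, R. Durrett. *The contact process on random graphs and Galton–Watson trees.* ALEA 17 (2020); arXiv:1810.06040.

[HKV] R. van der Hofstad, J. Komjáthy, V. Vadon. *Random intersection graphs with communities.* Adv. Appl. Probab. 53 (2021).

[JLM1] B. Jahnel, L. Lüchtrath, C. Mönch. *Phase transitions for contact processes on one-dimensional networks.* arXiv:2501.16858.

[JLM2] B. Jahnel, L. Lüchtrath, C. Mönch. *Phase transitions for contact processes on sparse random graphs via metastability and local limits.* arXiv:2505.22471.

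[KSV] J. Komjáthy, M. Seiler, D. Valesin. *How communities help epidemics persist.* arXiv:2611.27843.

[NS] O. Nguyen, A. Sly. *Subcritical epidemics on random graphs.* arXiv:2205.03551.

[P] A. Puha. *A reversible interacting particle system on the homogeneous tree.* PhD thesis, UCLA, 1998.

[S] G. St-Onge, V. Thibeault, A. Allard, L. J. Dubé, L. Hébert-Dufresne. *Master equation analysis of mesoscopic localization in contagion dynamics on higher-order networks.* Phys. Rev. E 103 (2021).
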